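# Compact pulsed ion optics with exponential magnification for atom-atom correlations on an atom chip

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes an ionization detector for atoms near an atom chip whose magnification is set by the duration of a voltage pulse rather than by the length of the instrument. Ions are brought to rest in the middle of a graded tube, magnified there by a switched saddle potential, and released. The optics is 83 mm long and uses at most 2.3 kV. Its field is solved in closed form, and the trajectories are bounded without a paraxial approximation. For ideal electrodes, every isotropic magnification from 10² to 10⁶ is reached with distortion below 0.12% and velocity blur below 1 nm, over a depth of 0.95 mm. A second mode sends two simultaneously produced ions to separate counters, with their Coulomb repulsion included. Atoms 0.7 µm apart at about 1 µK are routed correctly with probability above 99.9%. All results are analytical; the device has been neither simulated nor built.

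## I. Introduction

Field ionization converts a Rydberg atom into a charged particle in a state-dependent way [1]. Together with ion optics, it reveals both the state and the position of single atoms. On an atom chip the optics must be small, and for correlation measurements it must separate ions that are created at the same time.

Glaser et al. [2] designed such a detector with a length of 83 mm and a diameter of 28 mm. Their simulations give a magnification of 12.25, or about 200 along a single axis. From the 400 µm gap between their channel electron multipliers (CEMs), they infer a resolvable separation of about 2 µm. This estimate does not include the repulsion between the ions. Imaging from a tip reaches magnifications near 300 [3]. The largest values known to me for trapped atoms come from long multi-lens columns: 1000 in 700 mm [4] and 1467 in 1350 mm [5].

The system proposed here reaches larger magnifications within the length of Ref. [2] by letting the image grow in time. Several of its ingredients are known:

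- Time-dependent fields evade Scherzer's restriction on round lenses [6], as used in Refs. [7, 8].
- Ben-Shabo et al. [9] obtained velocity maps without spherical aberration, and position images of unit magnification, from a static quadratic potential.
- A lens pulse followed by an expansion underlies the quantum gas magnifier [10].
- Exponential expansion in an inverted potential was proposed for levitated particles [11].

The contributions of this work are a geometry and pulse sequence that combine these ideas in front of a flat grounded chip, a wall offset that cancels the leading field error, and complete trajectory bounds for one ion and for two interacting ions.

Section II gives the design, its field and the pulse sequence. Section III derives the magnification, the detection region and the separation of pairs. Section IV discusses distortions and the limits of the model.

## II. Charged particle optics

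### A. Design

The optics is a cylinder of length $L=78$ mm and inner radius $a=10$ mm. The transverse position is $\mathbf r=(x,y)$, the distance from the chip is $z$, and $\zeta=z-L/2$. Numbers refer to ⁸⁷Rb⁺, of charge $e$ and mass $m$.

The **atom chip** closes the cylinder at $z=0$ and is always grounded.

The **graded wall** carries a linear and a parabolic voltage profile, driven by two waveforms $F(t)$ and $G(t)$:

$$
U(a,z,t)=-F(t)\,z-G(t)\,[\,z(L-z)+c\,],\qquad c=\frac{2a^2}{j_1^2}.\tag{1}
$$

Here $j_n$ is the $n$th positive zero of the Bessel function $J_0$.

The **exit mesh** closes the cylinder at $z=L$ and has voltage $-F(t)L$.

The **end detector**, a CEM array or channel plate, lies at $z=83$ mm and stays at −2.3 kV.

Four **side windows** of mesh form part of the wall and follow Eq. (1). Each spans 86° in azimuth and $|\zeta|\le3.1$ mm. A counter at −2.3 kV faces each window from $r=13$ mm. These counters are needed only for pairs.

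### B. Constraints and model

The pulse amplitudes are $F_0=15$ V/mm and $G_0=F_0/L$. The pulsed voltages then stay within ±1.17 kV. The fields across the detector gaps stay below the limit of 1 kV/mm adopted in Ref. [2].

The model treats the ions as classical particles in quasistatic fields. The wall is continuously graded, switching is instantaneous, and the meshes are transparent sheets at the prescribed potentials. The field between exit mesh and end detector is axial. Magnetic fields, induced charges and forces on neutral atoms are omitted.

### C. Field of the graded tube

The potential inside the tube is $U=-Fz-G\psi$. The function $\psi$ is harmonic, vanishes on both ends, and equals $z(L-z)+c$ on the wall. Write

$$
\psi=z(L-z)+c+\tfrac12(r^2-a^2)+\chi .
$$

The polynomial is harmonic and has the correct wall values. Hence $\chi$ is harmonic, vanishes on the wall, and equals $(a^2-r^2)/2-c$ on the ends. With $k_n=j_n/a$, the standard Fourier–Bessel series are

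$$
1=\sum_n\frac{2J_0(k_nr)}{j_nJ_1(j_n)},\qquad
a^2-r^2=\sum_n\frac{8a^2J_0(k_nr)}{j_n^3J_1(j_n)} .
$$

They give

$$
\chi=\sum_n\frac{4a^2}{j_nJ_1(j_n)}\Big(\frac1{j_n^2}-\frac1{j_1^2}\Big)J_0(k_nr)\,Z_n,\qquad
Z_n=\frac{\cosh k_n\zeta}{\cosh (k_nL/2)} .\tag{2}
$$

The term $n=1$ vanishes, which is the purpose of the offset $c$. This offset, only 6.7 V, removes the end effect that reaches farthest into the tube.

Define the field errors $\eta$ and $\xi$ by

$$
\nabla_\perp\psi=(1+\eta)\,\mathbf r,\qquad \partial_z\psi=-2\zeta+\xi .
$$

Since $|J_1(u)/u|\le\frac12$ and $|J_0|\le1$, differentiating Eq. (2) gives

$$
|\eta|\le\sum_{n\ge2}b_nZ_n,\qquad
|\xi|\le\frac{2a}{j_2}\sum_{n\ge2}b_nZ_n,\qquad
b_n=\frac{2\,(j_n^2/j_1^2-1)}{j_n|J_1(j_n)|}.
$$

For $|\zeta|\le16$ mm, $Z_n\le e^{-2.3j_n}+e^{-5.5j_n}$. The tabulated values [12] are $j_1=2.4048$, $j_2=5.5201$, $j_3=8.6537$ and $|J_1(j_2)|=0.34026$. The term $n=2$ is therefore below $1.40\times10^{-5}$.

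For the other terms, note that $[u^2(J_0^2+J_1^2)]'=2uJ_0^2\ge0$. Thus $j_n|J_1(j_n)|$ increases with $n$, and $b_n<0.19j_n^2$. Successive zeros are more than 3 apart, so the terms $n\ge3$ sum to less than $4\times10^{-8}$. For **all** $r<a$ and $|\zeta|\le16$ mm, it follows that

$$
|\eta|\le\varepsilon=1.5\times10^{-5},\qquad |\xi|\le6\times10^{-5}\ \text{mm}.\tag{3}
$$

Without the offset, the corresponding bound on $\eta$ would be about 400 times larger.

### D. Pulse sequence

Let $\gamma=\sqrt{eG_0/m}$, so that $1/\gamma=2.164$ µs. Primes denote derivatives with respect to $s=\gamma t$. With $f=F/F_0$ and $g=G/G_0$, the exact equations of motion of one ion are

$$
\mathbf r''=g\,(1+\eta)\,\mathbf r,\qquad \zeta''=fL+g\,(-2\zeta+\xi).\tag{4}
$$

The imaging sequence for a chosen magnification $M$ is:

| Step | $f$ | $g$ | Duration in $s$ |
|---|---|---|---|
| 1. Ionize and accelerate | 1 | 0 | $1/\sqrt2$ |
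| 2. Brake | −1 | 0 | $1/\sqrt2$ |
| 3. Focus | 0 | −1 | $\theta=\pi/4+\arctan(1/\sqrt2)$ |
| 4. Expand | 0 | 1 | $S=\ln(\sqrt3M)$ |
| 5. Collimate | 0 | −1 | $\pi/4$ |
| 6. Release | 1/2 | 0 | until impact |

A reference ion that starts at rest at $z=0$ comes to rest at $\zeta=0$ at the end of step 2. In step 4 the ion is trapped axially while its distance from the axis grows exponentially.

An atom is called **admissible** if it meets three conditions:

- At $t=0$ its height satisfies $0.05\text{ mm}\le z_0\le1$ mm.
- Its speed is at most 0.2 m/s, a kinetic energy of about $k_B\times200$ µK.
- It is ionized at some time between 0 and 17 ns.

State selection is made through $F_0$. Multiplying the pulsed voltages by $\lambda^2$ and dividing all durations by $\lambda$ leaves Eq. (4) unchanged. Thus $F_0$ can be placed between the ionization thresholds of two states.

The later pulses do not exceed this field at the centre of the chip. The function $z(L-z)+cr^2/a^2$ has Laplacian $-2+8/j_1^2<0$ and is at least $\psi$ on the boundary. The maximum principle gives $0\le\psi\le z(L-z)$ on the axis, so the field at $z=0$ is at most $G_0L=F_0$.

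## III. Characterization

### A. Image magnification

**Result 1.** *Let $10^2\le M\le10^6$. Consider one admissible atom with initial transverse position $\mathbf r_0$ and transverse velocity $\mathbf v_0$, where $M|\mathbf r_0|\le9$ mm. Its ion reaches the end detector at a point $\mathbf R$ that satisfies*

$$
\Big|\frac{\mathbf R}{M}+\mathbf r_0\Big|\le D\,N,\qquad N=|\mathbf r_0|+\frac{\sqrt3\,|\mathbf v_0|}{\gamma},\tag{5}
$$

*with*

$$
D=4.6\,\big(e^{\varepsilon T}-1\big)+\frac{1.5}{M^2},\qquad T=\theta+S+\frac\pi4 .
$$

*Throughout this range $D<1.15\times10^{-3}$. The position error referred to the object is therefore below $0.12\%$ of $|\mathbf r_0|$ plus $0.9$ nm.*

For the derivation, suppose that $r<a$ throughout, that $|\zeta|\le16$ mm in steps 3–5, and that step 6 lasts $s_6\le2.43$. Section III B verifies these three conditions.

*Transport.* In steps 1 and 2 no transverse force acts, either before or after ionization. Put $\mathbf u_0=\mathbf v_0/\gamma$ and $Y=(\mathbf r,\mathbf r')$. Step 3 starts from

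$$
Y_1=(\mathbf r_0+\sqrt2\,\mathbf u_0,\ \mathbf u_0),\qquad \|Y_1\|\le N,
$$

whatever the height and the ionization time.

*Ideal motion.* First set $\eta=0$, and introduce

$$
\mathbf p=(\mathbf r+\mathbf r')/\sqrt2,\qquad \mathbf q=(\mathbf r-\mathbf r')/\sqrt2 .
$$

Step 3 rotates $Y$ by the angle $\theta$. Since $\cos(\theta+\pi/4)=-1/\sqrt3$ and $\sin(\theta+\pi/4)=\sqrt{2/3}$, it produces

$$
\mathbf p=-\frac{\mathbf r_0}{\sqrt3},\qquad \mathbf q=\sqrt{\tfrac23}\,\mathbf r_0+\sqrt3\,\mathbf u_0 .
$$

The initial velocity has dropped out of $\mathbf p$. Step 4 multiplies $\mathbf p$ by $e^S=\sqrt3M$ and $\mathbf q$ by $e^{-S}$. Step 5 is a rotation by $\pi/4$, after which $(\mathbf r,\mathbf r')$ equals the preceding $(\mathbf p,-\mathbf q)$. Hence

$$
\mathbf r=-M\mathbf r_0,\qquad \mathbf r'=-\frac1M\Big(\frac{\sqrt2}{3}\,\mathbf r_0+\mathbf u_0\Big).\tag{6}
$$

Step 6 exerts no transverse force and adds $s_6\mathbf r'$ to the position. This term has length at most $1.5N/M$.

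*Exact motion.* Along the true trajectory, $\eta$ is a scalar function of $s$ bounded by $\varepsilon$. The first-order system for $Y$ therefore differs from the ideal one by a matrix of norm at most $\varepsilon$.

Count $s$ from the start of step 3, and let $w(s)$ be the exponential of the time already spent in step 4. The ideal propagator from $\sigma$ to $s$ has norm at most $w(s)/w(\sigma)$. Variation of constants gives

$$
\frac{\|Y(s)\|}{w(s)}\le N+\varepsilon\int_0^s\frac{\|Y(\sigma)\|}{w(\sigma)}\,d\sigma .
$$

By Grönwall's inequality, $\|Y\|/w\le Ne^{\varepsilon s}$. Inserting this into the same integral formula yields

$$
\|Y-Y_{\rm ideal}\|\le w(s)\,(e^{\varepsilon s}-1)N\le\sqrt3M\,(e^{\varepsilon T}-1)N .\tag{7}
$$

The final drift enlarges this error by at most $\sqrt{1+s_6^2}<2.63$. Since $2.63\sqrt3<4.6$, Eq. (5) follows.

The first term of $D$ increases with $M$ and is below $1.143\times10^{-3}$ at $M=10^6$. For $M\le10^3$ it is below $6.7\times10^{-4}$, while the second term is at most $1.5\times10^{-4}$. For $M\ge10^3$ the second term is at most $1.5\times10^{-6}$. This proves the uniform bound on $D$. Finally, $\sqrt3|\mathbf v_0|/\gamma\le0.75$ µm gives the 0.9 nm.

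| $M$ | Bound on $D$ | Cycle time | Field of view | 400 µm gap, referred to object |
|---|---|---|---|---|
| 100 | $6.6\times10^{-4}$ | 22 µs | 180 µm | 4 µm |
| 2000 | $7.2\times10^{-4}$ | 29 µs | 9 µm | 200 nm |
| $10^4$ | $8.3\times10^{-4}$ | 32 µs | 1.8 µm | 40 nm |
| $10^6$ | $1.15\times10^{-3}$ | 42 µs | 18 nm | 0.4 nm |

Each further factor of ten costs 5 µs and no additional length or voltage. The last row shows that the optics has ceased to be the limit. It is not a practical resolution (see Sec. IV).

### B. Detection region

The estimates below hold up to the first time at which the ion would leave the assumed region. They place it strictly inside that region, so no such time exists.

*Axial offset after transport.* Let $\sigma$ be the ionization time in units of $1/\gamma$. Put $\beta=L\sigma\le0.613$ mm and $d=\beta(\sqrt2-\sigma/2)$, so that $\beta\le d\le\sqrt2\beta$. An atom with no initial axial velocity ends step 2 with

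$$
\zeta=z_0-d,\qquad \zeta'=-\beta .
$$

Define $A=(\zeta^2+\zeta'^2/2)^{1/2}$, with lengths in millimetres. If $z_0\ge d$, then $A^2\le(1-d)^2+d^2/2\le1$. Otherwise $A^2\le2.5\beta^2<1$. An admissible axial velocity adds less than $10^{-3}$ mm to $A$ and cannot carry the particle to the chip. Hence $A\le1.001$ mm.

*Steps 3–5.* For $\xi=0$, the vector $(\zeta,\zeta'/\sqrt2)$ undergoes a hyperbolic rotation at rate $\sqrt2$ when $g=-1$, and an ordinary rotation when $g=1$.

- Step 3 multiplies $A$ by at most $e^{\sqrt2\theta}<7.252$.
- Step 4 conserves $A$.
- In step 5, each component is bounded by the incoming $A$ times $\sqrt{\cosh(\pi/\sqrt2)}<2.16$.

The term $\xi$ drives this vector at a rate below $4.3\times10^{-5}$ mm. Since $S<14.4$, it adds less than $10^{-3}$ mm during steps 3 and 4, and less than $10^{-3}$ mm during step 5. Thus $A<7.27$ mm through step 4. Both $|\zeta|$ and $|\zeta'|/\sqrt2$ stay below 15.8 mm through step 5.

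*Release.* In step 6, $\zeta''=39$ mm inside the tube, and the acceleration is larger behind the mesh. Therefore

$$
\zeta(s)\ge-16-16\sqrt2\,s+19.5\,s^2\quad(\text{mm}).
$$

The right side never falls below −23 mm, so the ion does not return to the chip. It exceeds the detector coordinate, 44 mm, by $s=2.43$. The impact energy is 2.0 keV for the reference ion and above 1.88 keV in all cases.

*Radial clearance.* During steps 1–5 the ideal trajectory obeys $r\le M|\mathbf r_0|+N$. Equation (7) and the drift estimate then give, at all times,

$$
r\le M|\mathbf r_0|+N+MDN\le(9+0.091+0.873)\ \text{mm}<a .
$$

This completes the proof of Result 1.

### C. Separation of simultaneous ions

Result 1 concerns one ion per cycle. Two ions created 2 µm apart repel each other to a relative speed of about 57 m/s, far above thermal speeds. A fixed magnification large enough for a single ion can then throw a pair beyond the detector.

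The **sorting mode** avoids this overshoot. After steps 1 and 2, the setting $f=0$, $g=1$ is held until the ions leave through the side windows. Each ion is thus magnified only until it reaches the wall.

Once both atoms are ionized, the acceleration of ion $i$ in Eq. (4) gains the term

$$
\kappa\,\frac{(\mathbf r_i-\mathbf r_j,\ \zeta_i-\zeta_j)}{\rho^3},\qquad
\kappa=\frac{e^2}{4\pi\epsilon_0m\gamma^2}=7.49\times10^{-6}\ \text{mm}^3,
$$

where $\rho$ is the distance between the ions. An ion is removed from the dynamics when it crosses the wall.

Choose the $x$ axis through the centre of a window, and define

$$
W=\{(x,y):x>x_*,\ |y|<x\tan43^\circ\},\qquad x_*=25\text{ nm}.
$$

Also put $\mu=\sqrt{1-\varepsilon}$ and $\tau=(\sqrt2+1/\mu)/\gamma\approx5.23$ µs.

**Result 2.** *Take two admissible atoms within 1 mm of the axis, with initial transverse positions $\mathbf r_i$ and velocities $\mathbf v_i$. Suppose that*

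$$
\mathbf r_1,\ \mathbf r_1+\tau\mathbf v_1\in W,\qquad \mathbf r_2,\ \mathbf r_2+\tau\mathbf v_2\in-W .\tag{8}
$$

*Whether one atom or both are ionized, ion 1 leaves through the window facing $W$ and ion 2 through the opposite window. Each leaves within 30 µs of the end of step 2.*

As before, assume $|\zeta|\le16$ mm during the hold and verify this afterwards.

*Transverse motion.* The set $W$ is an intersection of half-planes $\mathbf n\cdot\mathbf r>h$, with $|\mathbf n|=1$ and $h\ge0$. For any of them put

$$
u_1=\mathbf n\cdot\mathbf r_1-h,\qquad u_2=-\mathbf n\cdot\mathbf r_2-h .
$$

While both are positive, $\mathbf n\cdot(\mathbf r_1-\mathbf r_2)>0$. The Coulomb force then makes a nonnegative contribution to both $u_1''$ and $u_2''$.

During transport this gives $u_i''\ge0$, so $u_i(s)\ge u_i(0)+su_i'(0)>0$ by Eq. (8). At the end of transport,

$$
P_i:=u_i+u_i'/\mu\ \ge\ u_i(0)+(\sqrt2+1/\mu)\,u_i'(0)>0 .
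$$

During the hold, $u_i''\ge(1+\eta)(u_i+h)\ge\mu^2u_i$. The Green function $\sinh(\mu s)/\mu$ is positive. Counting $s$ from the start of the hold therefore gives

$$
u_i(s)\ge u_i(0)\,e^{-\mu s}+P_i\sinh\mu s>0 .\tag{9}
$$

Neither ion can be the first to leave its wedge, so both remain inside. The same argument with $\mathbf n=\mathbf e_x$ and $h=0$ gives $|x_i|\ge x_*\sinh\mu s$. Each ion thus reaches the wall by $s=13.6$, that is, within 30 µs.

*Axial motion during transport.* The wedge condition gives $\kappa/\rho\le\kappa/(2x_*)<0.15$ mm². Measure velocities relative to the reference ion. Until both atoms are ionized, each velocity has magnitude below 0.62 mm per unit $s$. After that, the sum of kinetic and Coulomb energy is conserved in this frame and is below $0.62^2+0.15<0.54$ mm².

The root sum of squares of the two velocities is therefore below 1.04 mm. In step 1 this implies $z_i\ge z_{0,i}+39s^2-1.04s>0$, and throughout transport it implies $r_i<2.5$ mm. At the end of transport,

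$$
\zeta_1^2+\zeta_2^2\le2\,(1+1.04)^2<8.33\ \text{mm}^2 .
$$

*Axial motion during the hold.* Let $\ell=|\mathbf r_1-\mathbf r_2|$ and

$$
H=\sum_i\Big(\tfrac12\zeta_i'^2+\zeta_i^2\Big)+\frac\kappa\rho .
$$

Initially $H<8.87$ mm², and the equations of motion give

$$
H'=\sum_i\zeta_i'\xi_i-\frac{\kappa\,\ell\ell'}{\rho^3}.\tag{10}
$$

The ions lie in opposite wedges of opening less than 90°, so $\mathbf r_1\cdot\mathbf r_2\le0$. Hence

$$
(\mathbf r_1-\mathbf r_2)\cdot\big[(1+\eta_1)\mathbf r_1-(1+\eta_2)\mathbf r_2\big]\ge0 .
$$

The Coulomb force is repulsive as well, so $\ell^2$ is convex in time. Thus $\ell$ decreases on at most one interval. Only there is the last term of Eq. (10) positive, and its integral is at most

$$
\int\frac{\kappa|\ell'|}{\ell^2}\,ds\le\frac{\kappa}{2x_*}<0.15\ \text{mm}^2 .
$$

The first term of Eq. (10) is at most $2\sqrt H\max|\xi|$. Consequently

$$
|\zeta_i|\le\sqrt H\le\sqrt{8.87+0.15}\ \text{mm}+13.6\max|\xi|<3.1\ \text{mm}.
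$$

Removing the first ion at the wall can only lower $H$. A single ion is covered by omitting the second ion and the Coulomb terms. This verifies the assumed region and shows that each ion meets its window, which proves Result 2.

For atoms at rest and placed symmetrically on the $x$ axis, any separation above 50 nm suffices. For a thermal example, centre the atoms at $x=\pm350$ nm. Give them independent Gaussian spreads of 40 nm in position and 1 cm/s in velocity per axis. These values correspond to about 1 µK and respect the uncertainty relation.

The extrapolated points in Eq. (8) then have a spread of 65.8 nm. Each lies on average $350\sin43^\circ=238.7$ nm, or 3.62 standard deviations, from the two slanted edges of its wedge. Each of these four conditions fails with probability below $1.6\times10^{-4}$. All remaining conditions together fail with probability below $10^{-5}$.

All four outcomes of a two-atom measurement are therefore routed correctly with probability above 99.9% at a separation of 0.7 µm. This figure concerns routing only. Ionization, mesh transmission and counting efficiencies are separate factors.

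## IV. Image distortions

### A. Spherical aberration, chromatic aberration and depth of field

Equation (5) includes all orders in position and velocity. The starting height, axial velocity and ionization time affect the image only through $\eta$, which is bounded by Eq. (3), and through $s_6$, whose effect is suppressed by $M^{-2}$. There is no conflict with Scherzer's theorem, which assumes static fields.

| System | Length | Magnification | Distortion | Depth of field | Basis |
|---|---|---|---|---|---|
| Ref. [2] | 83 mm | 12.25; about 200 on one axis | $M$ rises to 14.5 at the edge | $M$ rises by 3 over 2 mm | simulation |
| Ref. [4] | 700 mm | 1000 | about 1.5% | 50 µm | simulation; $M$ also measured |
| Ref. [5] | 1350 mm | 1467 | corrected in analysis | at least 70 µm | experiment |
| This work | 83 mm | $10^2$–$10^6$ | below 0.12% | 0.95 mm | analytical bound, ideal electrodes |

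The image diameter is 18 mm, compared with detectors of 40 mm in Refs. [4, 5]. At equal magnification the field of view is correspondingly smaller.

### B. Voltage errors and stray fields

A relative amplitude error of the parabolic pulses enters the transverse estimate in the same way as $\eta$. An error of $10^{-4}$ raises $D$ to about 0.6% at $M=10^4$. A timing error in step 4 changes $M$ by 0.046% per nanosecond.

A uniform transverse stray field $E_\perp$ adds the constant $\phi=E_\perp/G_0$ to the transverse equation. In the ideal field, its contributions to the growing coordinate $p$, referred to the start of step 4, are:

- $\phi/\sqrt3$ from transport,
- $\phi\,(1/\sqrt2+1/\sqrt3)$ from focusing,
- $\phi/\sqrt2$ from the expansion, for large $M$.

The image is shifted without distortion. Referred to the object, the shift has magnitude

$$
(2+\sqrt6)\,\frac{E_\perp}{G_0}=0.23\ \text{µm per }0.1\ \text{mV/cm}.
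$$

A constant shift can be trimmed with dipole voltages, as in Ref. [2], but fluctuations between shots cannot. A resolution of 50 nm requires the field to be stable to about 20 µV/cm, and the sorting mode is similarly sensitive. This is the price of holding slow ions for microseconds, and it is likely to be the main practical limit.

### C. Effects outside the model

A real tube has discrete rings, openings for laser beams, meshes of finite pitch and finite switching times. Any waveforms $F(t)$ and $G(t)$ retain the form of Eq. (4), but the pulse durations must then be retuned. The geometric imperfections are not bounded here. The ionization window is limited to 17 ns, and the bodies of the side counters would extend beyond a diameter of 28 mm. At submicrometre distances, interactions between Rydberg atoms before ionization must also be treated separately.

## V. Conclusion and outlook

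A graded tube driven by two waveforms removes the link between the length of an ion microscope and its magnification. Within the stated model, 83 mm of optics provides isotropic magnifications from $10^2$ to $10^6$, compared with 12 for the earlier detector of this length and about 1500 for metre-scale instruments. The distortion stays below 0.12% over nearly a millimetre of depth. In its second mode, the same tube sends simultaneous ions from atoms 0.7 µm apart to separate counters, with their mutual repulsion included.

The next step is a field calculation for a segmented wall with optical access, followed by an experimental test. A smaller tube at the same $F_0$ would increase $G_0$ and reduce both the cycle time and the sensitivity to stray fields.
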